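\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Band-Edge Threshold Laws in Quantum Sticking with Any Number of Phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the binding energy of a particle to a surface coincides with a phonon band edge, a model restricted to one phonon predicts the sticking law $s\sim k^{1+2\eta}$, where $k=\sqrt E$ and $\eta>0$ is the exponent of the weighted density of states. The problem is treated here in the full Fock space, at arbitrary coupling and for every $\eta>-1$. The reflection amplitude is shown to be exactly a fractional linear function of the one-phonon self-energy. For all but a discrete set of couplings, $s\sim k^{1+2|\eta|}$, with $s\sim k/\ln^2k$ at $\eta=0$. A zero-energy resonance of the coupled system changes the exponent to $\big|1-2|\eta|\big|$. At a square-root edge the sticking probability then has a nonzero limit, and this limit can equal one even though all forces are short-ranged.
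\end{abstract}

\maketitle

Theory \cite{ck,mody} and experiment \cite{yu} agree that a slow neutral particle ordinarily sticks to a surface with a probability $s$ proportional to $k=\sqrt E$. Clougherty \cite{dpc} found an exception. If the weighted density of phonon states vanishes as $(\omega-\omega_0)^\eta$, $\eta>0$, at an edge $\omega_0$ equal to the binding energy, then $s\sim k^{1+2\eta}$. He also found that a zero-energy resonance of the static potential leaves this exponent unchanged. Both conclusions were reached with at most one phonon allowed, a restriction that fails at strong coupling. Later many-phonon treatments \cite{zc,cs} rely on variational or resummation approximations and concern gapless modes.

In this paper the restriction is removed. For a gapped phonon band, an exact expression for $s$ is derived at arbitrary coupling. It proves the law of Ref.~\cite{dpc} for the untruncated model and extends it to edges at which the density of states is finite or divergent. It also yields a second family of laws, at a resonance of the coupled system, in which $s$ can vanish more slowly than $k$ or not vanish at all.

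The method is to project out the states with one phonon added to the exact ground state. These states couple to all others through an operator of rank one, and the remaining problem is of Fredholm type. The commutator responsible is the one used by Chew and Low \cite{chew}. Related threshold singularities are known in polaron theory \cite{lr}, and a reduction to a Friedrichs model has been carried out for the weakly coupled polaron \cite{amz}. In few-body scattering, the analogue of the case $\eta=\frac12$ is described by two-channel effective range theory \cite{rs}. There it is known that a threshold resonance enhances inelastic scattering \cite{sgc} and can give nonzero transmission between channels with a common threshold \cite{sw}. The new step here is the exact reduction of the many-phonon sticking problem, with no small parameter, together with the laws that follow for every $\eta$.

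The particle moves on $z>0$ with a hard wall at $z=0$, and $H=H_p+H_e+H_I$, where
\begin{eqnarray}
H_p&=&-\partial_z^2+V(z),\\
H_e&=&\int_0^\Lambda(\omega_0+x)\,a^\dagger(x)a(x)\,d\mu(x),\\
H_I&=&-\gamma F(z)\,[a^\dagger(1)+a(1)].
\end{eqnarray}
Here $x=\omega-\omega_0$ is measured from the edge $\omega_0>0$, and $d\mu=\tilde\rho(x)dx$. The weighted density of states $\tilde\rho$ is the density of modes times the squared mode coupling. One-phonon wave functions $h$ lie in $L^2(\mu)$, $a^\dagger(h)=\int h\,a^\dagger d\mu$, and $1$ is the constant function. The phonon vacuum is $\Omega$, the projection on it is $P_\Omega$, and the phonon number is $N$.

The functions $V$ and $F$ are real and bounded. The choice $F=V'$ is allowed but not required. It is assumed that $H_p$ has a ground state $\Phi_b$ at $-\kappa_b^2<0$, that $\tilde\rho$ is integrable, and that
\begin{subequations}\label{cond}
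\begin{equation}
\int_0^\infty(1+z^2)(|V|+|F|)\,dz<\infty,
\end{equation}
\begin{equation}
\tilde\rho(x)=x^\eta r(x)\ \ \text{near }x=0,\qquad \eta>-1,
\end{equation}
\end{subequations}
with $r$ H\"older continuous and $r_0=r(0)>0$. Since $H_I$ is bounded by a multiple of $(N+1)^{1/2}$, $H$ is self-adjoint on $D(H)=D(H_p)\cap D(N)$ for every $\gamma$. Its lowest energy satisfies $E_0\le-\kappa_b^2$.

The phonon number is controlled by the following criterion, a variant of the standard discretization argument for massive fields \cite{gj,dg}.

{\it Let $\psi_n\in D(H)$ be unit vectors tending weakly to zero, with $H\psi_n$ bounded and $(1-P_\Omega)(H-\lambda)\psi_n\to0$. Suppose that, for some $\lambda'>\lambda$, the expectation of $H+\omega_0-\lambda'$ is nonnegative in every vector $a(h)\psi_n$. Then}
\begin{equation}
\langle\psi_n,H\psi_n\rangle=\langle\psi_n,(-\partial_z^2+H_e)\psi_n\rangle+o(1).
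\label{free}
\end{equation}

To prove this, divide $[0,\Lambda]$ into cells of length at most $\epsilon$. Let $P_\epsilon$ project on the functions that are constant on each cell, so that $P_\epsilon1=1$ and $\|(1-P_\epsilon)xP_\epsilon\|\le\epsilon$. Let $\{h_j\}$ be an orthonormal basis of the complement, and set $a_j=a(h_j)$ and $N_\epsilon=\sum_ja_j^\dagger a_j$. Because $a_j$ commutes with $H_I$, one has $[a_j,H]=a(\omega h_j)$. Therefore
\begin{eqnarray}
{\rm Re}\langle N_\epsilon\psi_n,(H-\lambda)\psi_n\rangle
&\ge&\sum_j\langle a_j\psi_n,(H+\omega_0-\lambda)a_j\psi_n\rangle-\epsilon\langle N\rangle_n\nonumber\\
&\ge&(\lambda'-\lambda)\langle N_\epsilon\rangle_n-\epsilon\langle N\rangle_n,
\end{eqnarray}
where $\langle\cdot\rangle_n$ is the expectation in $\psi_n$. The left side tends to zero, since $N_\epsilon\psi_n$ is bounded and has no vacuum component. Thus $\limsup_n\langle N_\epsilon\rangle_n=O(\epsilon)$.

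The phonon projection $R$ on $\{N_\epsilon=0,\ N\le N_0\}$ has finite rank, and $\|(1-R)\psi_n\|^2\le\langle N_\epsilon\rangle_n+\langle N\rangle_n/N_0$. The operators $V(1-\partial_z^2)^{-1}$ and $F(1-\partial_z^2)^{-1}$ are compact in the particle space, so $VR\psi_n\to0$ and $FR\psi_n\to0$. Letting $\epsilon\to0$ and $N_0\to\infty$ gives $V\psi_n\to0$ and $F\psi_n\to0$, which proves Eq.~\ref{free}.

Apply the criterion with $\lambda'=E_0+\omega_0$ to a Weyl sequence of $H$ at $\lambda<\min(0,E_0+\omega_0)$. Equation~\ref{free} gives the contradiction $\lambda\ge0$. Hence $E_0$ is an isolated eigenvalue. In the oscillator-coordinate representation, $H_I$ is a multiplication operator and $e^{-(H_p+H_e)}$ improves positivity. The Perron--Frobenius theorem \cite{reed} then shows that $E_0$ is simple. Its normalized eigenvector $\Psi_0$ is taken real.

The band edge is now placed at the exact binding energy,
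\begin{equation}
E_0=-\omega_0.
\label{tune}
\end{equation}
For a given band shape $\tilde\rho(x)$, this can be done at every $\gamma$ in exactly one way. Indeed, $E_0+\omega_0$ is continuous in $\omega_0$, is nonpositive at $\omega_0=\kappa_b^2$, and has derivative $1+\langle\Psi_0,N\Psi_0\rangle$. By analytic perturbation theory \cite{kato}, the solution $\omega_0(\gamma)$ and the vector $\Psi_0$ are real analytic in $\gamma$.

Define $Jh=a^\dagger(h)\Psi_0$ and $g=-\gamma F\Psi_0$. The commutation relations and Eq.~\ref{tune} give
\begin{eqnarray}
HJh&=&J(xh)+\langle1,h\rangle\,g,\label{inter}\\
a(x)\Psi_0&=&-(H+2\omega_0+x)^{-1}g.
\end{eqnarray}
The first identity holds initially as a form. Its right side is a normalizable vector, so $Jh\in D(H)$. The second identity and the resolvent equation give $J^\dagger g=-m$ and $J^\dagger J=1+\Gamma$, where
\begin{equation}
m(x)=\langle g,(H+2\omega_0+x)^{-1}g\rangle,\qquad
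\Gamma(x,x')=\frac{m(x')-m(x)}{x-x'}.
\end{equation}
The kernel $\Gamma$ is the phonon density matrix of $\Psi_0$, so $\Gamma\ge0$. The function $m$ is analytic off the cut $(-\infty,-\omega_0]$.

The range of $J$ is thus closed, with projection $P_J=J(1+\Gamma)^{-1}J^\dagger$, and it is orthogonal to the vacuum sector. Let $P_c=1-P_\Omega-P_J$. All off-diagonal blocks of $H$ in this decomposition are bounded, so $H_c=P_cHP_c$ is self-adjoint in ${\cal H}_c={\rm ran}\,P_c$.

The space ${\cal H}_c$ contains only closed channels. Let $\delta>0$ be the smaller of $\omega_0$ and the gap of $H$ above $E_0$, and suppose that $\psi_n$ is a Weyl sequence of $H_c$ at $\lambda<\delta$. By Eq.~\ref{inter}, $J^\dagger H\psi_n=\langle g,\psi_n\rangle1\to0$. Since $J^\dagger\psi_n=0$, every $a(h)\psi_n$ is orthogonal to $\Psi_0$. The criterion therefore applies with $\lambda'=\delta$. As $\psi_n$ contains at least one phonon, Eq.~\ref{free} gives $\lambda\ge\omega_0$, a contradiction. Hence {\it the spectrum of $H_c$ below $\delta$ is discrete.}

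The scattering state is obtained as $\zeta\to k^2+i0$ from
\begin{equation}
\psi=\psi_{\rm in}-(H-\zeta)^{-1}(V+H_I)\psi_{\rm in},\qquad\psi_{\rm in}=\sin(kz)\,\Omega.
\end{equation}
Write $\psi=u\,\Omega+Jh+\chi$ with $\chi\in{\cal H}_c$, and let $\Psi=(u,\chi)$. Denote by $g_0$ and $g_c$ the components of $g$ in the vacuum sector and in ${\cal H}_c$, and set $\langle g,\Psi\rangle=\int g_0u\,dz+\langle g_c,\chi\rangle$.

Applying $J^\dagger$ to the Schr\"odinger equation gives $J^\dagger(H-\zeta)Jh=-\langle g,\Psi\rangle1$. The operator on the left is invertible for nonreal $\zeta$, because its imaginary part is $-({\rm Im}\,\zeta)(1+\Gamma)$. Thus $\langle1,h\rangle=-\sigma\langle g,\Psi\rangle$, where
\begin{equation}
\sigma(\zeta)=\langle1,[J^\dagger(H-\zeta)J]^{-1}1\rangle.
\end{equation}
By Eq.~\ref{inter}, $h$ enters the other two components only through $\langle1,h\rangle$. With $Lu=P_cH_I(u\,\Omega)$, they become
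\begin{subequations}\label{sys}
\begin{eqnarray}
u+GX(\Psi)&=&\sin kz,\\
(H_c-\zeta)\chi+Lu-\sigma\langle g,\Psi\rangle g_c&=&0.
\end{eqnarray}
\end{subequations}
Here $G=(-\partial_z^2-\zeta)^{-1}$ and $X(\Psi)=Vu+L^\dagger\chi-\sigma\langle g,\Psi\rangle g_0$.

The dressed self-energy $\sigma$ can be expressed through the bare one. For a function $e$ on the band let
\begin{equation}
\Sigma[e](\zeta)=\int\frac{e(x)\,d\mu(x)}{x-\zeta},\qquad\Sigma=\Sigma[1],
\end{equation}
and put $e_1=(1+\Gamma)^{-1}1$ and $e_2=(1+\Gamma)^{-1}m$. By Eq.~\ref{inter}, the equation $J^\dagger(H-\zeta)Jh=1$ reads $(x-\zeta)h=e_1+\sigma e_2$. Hence
\begin{equation}
\sigma\,(1-\Sigma[e_2])=\Sigma[e_1].
\label{sig0}
\end{equation}
The form of $\Gamma$ shows that $e_1$ and $e_2$ continue analytically to the plane cut along $(-\infty,-\omega_0]$, where
\begin{equation}
e_1=1-m\Sigma[e_1]+\Sigma[me_1],\qquad e_2=m-m\Sigma[e_2]+\Sigma[me_2].
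\label{e12}
\end{equation}
The functions $p$ and $q$ defined by $\Sigma[e_1]=p+e_1\Sigma$ and $1-\Sigma[e_2]=q-e_2\Sigma$ involve only integrals of difference quotients of $e_1$ and $e_2$. They are therefore analytic in the same domain, and real on the real axis there. Substitution of Eq.~\ref{e12} gives
\begin{equation}
e_1q+e_2p=(1+\Sigma[me_1])(1-\Sigma[e_2])+\Sigma[me_2]\,\Sigma[e_1].
\end{equation}
The left side is analytic near $[0,\Lambda]$. The right side is analytic off $[0,\Lambda]$ and tends to 1 at infinity. By Liouville's theorem both equal 1, an argument familiar for kernels of this type \cite{iiks}. In particular, $\Sigma[e_1]$ and $1-\Sigma[e_2]$ have no common zero, and Eq.~\ref{sig0} yields
\begin{equation}
\sigma=\frac{p+e_1\Sigma}{q-e_2\Sigma},\qquad e_1q+e_2p=1.
\label{sig}
\end{equation}
For small $k>0$ the boundary value $\Sigma=\Sigma(k^2+i0)$ exists, with ${\rm Im}\,\Sigma=\pi\tilde\rho(k^2)>0$. So $\sigma$ also has a finite boundary value, with ${\rm Im}\,\sigma={\rm Im}\,\Sigma/|q-e_2\Sigma|^2>0$.

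Equations~\ref{sys} are solved by Fredholm theory, with $\sigma$ regarded for the moment as a free parameter. Let $v^2=|V|+|F|+e^{-z}$ and ${\cal X}=L^2(v^2dz)$. The left sides of Eqs.~\ref{sys} define a bounded operator $T$ from ${\cal X}\oplus D(H_c)$ to ${\cal X}\oplus{\cal H}_c$. Note that $X(\Psi)/v$ is square integrable, because $L^\dagger\chi$ and $g_0$ each carry a factor $F$.

The kernel of $G$ is bounded by $z_<=\min(z,z')$. By Eq.~\ref{cond}, $vGv$ is then Hilbert--Schmidt and continuous up to the real axis. Thus $T$ is a compact perturbation of a triangular operator with diagonal entries $1$ and $H_c-\zeta$. It is Fredholm of index zero for $|\zeta|<\delta$. At $\zeta=k^2+i0$,
\begin{equation}
G=G^s+ik|\phi_k\rangle\langle\phi_k|,\qquad
G^s=\frac{\sin kz_<\cos kz_>}{k},\qquad\phi_k=\frac{\sin kz}{k}.
\label{split}
\end{equation}
The function $\phi_k$ is continuous in ${\cal X}$ at $k=0$. From $|G^s-z_<|\le z_<\min(2,k^2z_>^2)$ and dominated convergence,
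\begin{equation}
\|v(G^s-z_<)v\|_{\rm HS}^2\le2k^2\int v^2z^2dz\int v^2z^2\min(2,k^2z^2)\,dz=o(k^2).
\label{ok}
\end{equation}

Let $T^s(k)$ be the operator $T$ with $G$ replaced by $G^s$ and with $\sigma=0$. Choose a real operator $Y$ of finite rank such that $T^s(0)+Y$ is invertible. For small $k$ define
\begin{equation}
\Delta(k,\sigma)=\det\left[(T^s(k)+Y)^{-1}T(k,\sigma)\right].
\end{equation}
This is the determinant of the identity plus an operator of finite rank, and it is nonzero exactly when $T$ is invertible. The parameter $\sigma$ and the explicit factor $ik$ in Eq.~\ref{split} each enter $T$ through a term of rank one. Consequently
\begin{equation}
\Delta(k,\sigma)=\alpha_0+\alpha_1\sigma-ik(\beta_0+\beta_1\sigma),
\label{delta}
\end{equation}
with coefficients that are real, continuous and even in $k$. The $\alpha_j$ do not involve $\phi_k$, so Eq.~\ref{ok} gives $\alpha_j(k)=\alpha_j(0)+o(k)$.

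When $\Delta\ne0$, the limit $\zeta\to k^2+i0$ in Eqs.~\ref{sys} exists. At large $z$, $u$ is proportional to $e^{-ikz}-Se^{ikz}$, with $S=1-2i\langle\phi_k,X(\Psi)\rangle$. Since $T(-k,\sigma)-T(k,\sigma)$ is the rank-one map $\Psi\mapsto-2ik\langle\phi_k,X(\Psi)\rangle(\phi_k,0)$,
\begin{equation}
S=\frac{\Delta(-k,\sigma)}{\Delta(k,\sigma)}.
\label{S}
\end{equation}
Set $w=\alpha_0\beta_1-\alpha_1\beta_0$. Equation~\ref{delta} gives
\begin{equation}
|\Delta(k,\sigma)|^2-|\Delta(-k,\sigma)|^2=4kw\,{\rm Im}\,\sigma.
\label{unit}
\end{equation}
On the other hand, pairing the differential form of Eqs.~\ref{sys} with $\Psi$ and taking the imaginary part gives $k(1-|S|^2)=4\,{\rm Im}\,\sigma\,|\langle g,\Psi\rangle|^2$. If $w\ne0$, then $\Delta$ vanishes for at most one $\sigma$. Comparing the two relations at any other $\sigma$ in the upper half-plane shows that $w>0$. Equation~\ref{unit} then shows that $\Delta\ne0$ whenever $k>0$ and ${\rm Im}\,\sigma>0$.

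Now insert Eq.~\ref{sig} and clear its denominator:
\begin{equation}
D=(q-e_2\Sigma)\Delta=A_0+A_1\Sigma-ik(B_0+B_1\Sigma),
\end{equation}
where
\begin{eqnarray}
A_0=q\alpha_0+p\alpha_1,&\quad&A_1=e_1\alpha_1-e_2\alpha_0,\nonumber\\
B_0=q\beta_0+p\beta_1,&\quad&B_1=e_1\beta_1-e_2\beta_0.
\label{AB}
\end{eqnarray}
These coefficients are real and continuous, $A_j(k)=A_j(0)+o(k)$, and $A_0B_1-A_1B_0=w$ by Eq.~\ref{sig}. For $k^2<\omega_0$ the particle cannot escape after emitting a phonon, so $s=1-|S|^2$. Therefore, {\it at any coupling for which $w(0)\ne0$, and for all sufficiently small $k>0$,}
\begin{equation}
s=\frac{4\pi k\,w\,\tilde\rho(k^2)}{|A_0+A_1\Sigma-ik(B_0+B_1\Sigma)|^2}.
\label{stick}
\end{equation}
This expression is exact. All multiphonon processes are contained in the four real coefficients.

The threshold laws follow from the behavior of $\Sigma$ at the edge. The integral $\int_0^\infty x^\eta(x+y)^{-1}dx=-\pi y^\eta/\sin\pi\eta$, valid for $-1<\eta<0$, and the H\"older continuity of $r$ give
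\begin{equation}
\Sigma\simeq-\frac{\pi r_0e^{-i\pi\eta}}{\sin\pi\eta}\,k^{2\eta}\quad(-1<\eta<0),\qquad
\Sigma\simeq-2r_0\ln k\quad(\eta=0).
\label{edge}
\end{equation}
For $\eta>0$, $\Sigma(0)$ is finite and $\Sigma-\Sigma(0)=k^2\Sigma[1/x]$. This difference is given by the first form in Eq.~\ref{edge} when $0<\eta<1$, and it is $O(k^2\ln k)$ when $\eta\ge1$.

From here on, $A_j$, $B_j$ and $w$ denote values at $k=0$, and $w>0$ is assumed. For $\eta>0$ put $A_*=A_0+A_1\Sigma(0)$ and $B_*=B_0+B_1\Sigma(0)$. The threshold is called {\it regular} if $A_*\ne0$ when $\eta>0$, or if $A_1\ne0$ when $\eta\le0$. Otherwise it is called {\it resonant}. At a regular threshold, $D\to A_*$ for $\eta>0$ and $D\simeq A_1\Sigma$ for $\eta\le0$. Equation~\ref{stick} becomes
\begin{equation}
s\simeq
\begin{cases}
\dfrac{4\pi r_0w}{A_*^2}\,k^{1+2\eta},&\eta>0,\\[2ex]
\dfrac{\pi w}{r_0A_1^2}\,\dfrac{k}{\ln^2k},&\eta=0,\\[2ex]
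\dfrac{4w\sin^2\pi\eta}{\pi r_0A_1^2}\,k^{1+2|\eta|},&-1<\eta<0.
\end{cases}
\label{reg}
\end{equation}

It remains to show that the conditions behind Eq.~\ref{reg} are met. Let $f(k)$ be the Jost function of $V$. Let $\varphi_k$ solve $H_p\varphi_k=k^2\varphi_k$ with $\varphi_k(0)=0$ and $\varphi_k'(0)=1$. The golden-rule matrix element for sticking at threshold is $M=\int\Phi_bF\varphi_0\,dz$.

{\it Suppose that $V$ has one bound state, $f(0)\ne0$, and $M\ne0$, and impose Eq.~\ref{tune}. Then Eq.~\ref{reg} holds, with a positive coefficient, for every real $\gamma$ outside a set with no finite accumulation point.}

For the proof, let $\chi$ range over the fixed space $(1-P_\Omega)D(H)$, and replace $H_c-\zeta$ by $P_c(H-\zeta)P_c+P_J$. This only adds an identity block to $T$. Since $\Psi_0$, $J$ and $HJ$ are analytic in $\gamma$, so is $T$, and so are $e_1$, $e_2$, $p$ and $q$. Near any given $\gamma$ a single $Y$ can be used, and changing $Y$ multiplies $\Delta$ by a nonvanishing analytic factor. Each of $w$, $A_*$ and $A_1$ therefore either has isolated zeros or vanishes for all $\gamma$.

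The second possibility is excluded by expanding about $\gamma=0$. Because $\sigma$ multiplies $|g\rangle\langle g|$, the quotients $\hat\alpha_1=\alpha_1/\gamma^2$ and $\hat\beta_1=\beta_1/\gamma^2$ are analytic. At $\gamma=0$ one has $L=0$, $H_c>0$ and $g/\gamma=-F\Phi_b\Omega$. The Fredholm determinant of $1+GV$ is the Jost function \cite{jp}, and the rank-one determinant formula gives
\begin{equation}
\alpha_0-ik\beta_0=nf,\qquad
\hat\alpha_1-ik\hat\beta_1=-nf\,\langle F\Phi_b,G_VF\Phi_b\rangle.
\label{weak}
\end{equation}
Here $G_V=(H_p-k^2-i0)^{-1}$, and $n(k)$ is a real nonzero normalization factor. Since ${\rm Im}\,G_V=k|\varphi_k\rangle\langle\varphi_k|/|f|^2$, Eq.~\ref{weak} implies $\alpha_0\hat\beta_1-\hat\alpha_1\beta_0=n^2\langle F\Phi_b,\varphi_k\rangle^2$ for $k>0$. By continuity this also holds at $k=0$, whether or not $f(0)$ vanishes.

Furthermore, $m$, $p$, $q-1$ and $e_1-1$ are $O(\gamma^2)$, and $e_2=m+O(\gamma^4)$. Equation~\ref{AB} then gives, at $k=0$,
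\begin{eqnarray}
w&=&\gamma^2n^2M^2+O(\gamma^3),\qquad A_*=nf(0)+O(\gamma),\label{wA}\\
A_1&=&-\gamma^2nf(0)\big\langle F\Phi_b,\big[G_V(0)+(H_p+2\kappa_b^2)^{-1}\big]F\Phi_b\big\rangle+O(\gamma^3).
\end{eqnarray}
In the last matrix element the two bound-state terms cancel. The continuum terms are strictly positive, because $F\Phi_b$ is not a multiple of $\Phi_b$. None of the three functions vanishes identically, and the statement is proved.

For a mode coupling that is smooth and nonzero at the edge, the quadratic minimum of a bulk optical branch has $\eta=\frac12$ and gives $s\sim k^2$, as predicted in Ref.~\cite{dpc}. The minimum of a surface optical branch has $\eta=0$ and gives $s\sim k/\ln^2k$. A spherical shell of minima, as in a roton dispersion, has $\eta=-\frac12$. Formal use of the exponent $1+2\eta$ would then predict a nonzero limit, but Eq.~\ref{reg} gives $s\sim k^2$. At a regular threshold, every such edge suppresses sticking below the linear law.

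At a resonant threshold the leading term of $D$ cancels. For $\eta>0$ one then has $w=-A_1B_*$, so both factors are nonzero, and
\begin{equation}
D=A_1[\Sigma-\Sigma(0)](1+o(1))-ikB_*(1+o(1)).
\label{Dp}
\end{equation}
For $\eta\le0$ one has $w=A_0B_1$, and
\begin{equation}
D=A_0(1+o(1))-ikB_1\Sigma\,(1+o(1)).
\label{Dm}
\end{equation}
Both forms use $A_j(k)-A_j(0)=o(k)$. The ratio $(1-S)/2ik=-(B_0+B_1\Sigma)/D$ diverges in these two cases and has a finite limit at a regular threshold. A resonant threshold is thus one at which the scattering length of the coupled system is infinite.

Define $t=\pi r_0w/B_*^2$ for $\eta>0$ and $t=\pi r_0w/A_0^2$ for $\eta\le0$. If $|\eta|\ne\frac12$, one term in Eq.~\ref{Dp} or Eq.~\ref{Dm} dominates. If $\eta=\frac12$, then $D\simeq-ikB_*(1+t)$, and if $\eta=-\frac12$, then $D\to A_0(1+t)$. Equation~\ref{stick} gives
\begin{equation}
s\simeq
\begin{cases}
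4t\,k^{|1-2|\eta||},&\eta>\frac12\ \text{ or }-\frac12<\eta\le0,\\[1ex]
\dfrac{4t}{(1+t)^2},&|\eta|=\frac12,\\[2ex]
\dfrac{4\sin^2\pi\eta}{t}\,k^{|1-2|\eta||},&0<\eta<\frac12\ \text{ or }-1<\eta<-\frac12.
\end{cases}
\label{res}
\end{equation}
For $0<|\eta|<1$, sticking is stronger than the linear law allows. There is no conflict with Ref.~\cite{dpc}, where the resonance belongs to $V$ alone and is in general displaced from zero energy by the coupling.

{\it Resonant thresholds with $w>0$ occur for every $\eta>0$. For $\eta=\frac12$, the limit of $s$ can take any value in $(0,1]$.}

To see this, take $V=-K^2$ on $0<z<1$ and $V=0$ elsewhere, so that $f(0)=\cos K$. At $K=3\pi/2$ the well has one bound state and $f(0)$ has a simple zero. Choose any admissible $F$ with $M\ne0$, and impose Eq.~\ref{tune}. The function $A_*$ is analytic in $(K,\gamma)$ and equals $n\cos K$ at $\gamma=0$. The implicit function theorem gives a depth $K(\gamma)$ at which $A_*=0$. By Eq.~\ref{wA}, $w>0$ there for small $\gamma\ne0$.

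For $\eta=\frac12$, take in addition $\tilde\rho(x)=\Lambda^{-1}\rho_1(x/\Lambda)$, with $\rho_1$ fixed on $[0,1]$ and $\rho_1(y)\simeq r_1\sqrt y$. After the substitution $x=\Lambda y$, the Hamiltonian is linear in $\Lambda$. Hence $A_0$, $B_0$, $A_1/\gamma^2$ and $B_1/\gamma^2$ are analytic near $\Lambda=\gamma=0$. Put $\Lambda=\epsilon^4$ and $\gamma=\tau\epsilon^3$. Then
\begin{equation}
\gamma^2\Sigma(0)=\tau^2\epsilon^2\int_0^1\frac{\rho_1(y)}{y}\,dy,\qquad\gamma^2r_0=\tau^2r_1.
\end{equation}
So $A_*$ is analytic in $(K,\epsilon,\tau)$ and again equals $n\cos K$ at $\epsilon=0$. For $\tau$ in any compact interval and small $\epsilon$, it vanishes at a depth $K(\epsilon,\tau)$ that is continuous in $\tau$. At this depth, uniformly on the interval,
\begin{equation}
t\to\frac{\pi r_1n^2M^2}{\beta_0^2}\,\tau^2,\qquad\epsilon\to0.
\end{equation}
The denominator is nonzero, since $-\hat\alpha_1\beta_0=n^2M^2$ at $\epsilon=0$. By the intermediate value theorem, any prescribed $t>0$ is attained at some $\tau$ and some small $\epsilon>0$. The choice $t=1$ gives $s\to1$ as $k\to0$.

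In summary, the anomalous law $s\sim k^{1+2\eta}$ survives the inclusion of arbitrarily many phonons, at all but isolated couplings, once the band edge is matched to the exact binding energy. It is one branch of Eq.~\ref{reg}, which covers every integrable power-law edge. An infinite scattering length replaces it by Eq.~\ref{res}, and at a square-root edge a short-ranged surface can then capture a particle of vanishing energy with certainty. The results apply at zero temperature and require that no gapless mode couple to the particle. Thresholds with $w=0$ have not been classified, and for $\eta\le0$ the resonant laws have been derived without constructing an example.

\end{document}
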